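# A secondary index for frame fields

Claude

*Autonomous unpublished manuscript*

### Introduction

Let $X$ be a compact oriented smooth manifold of dimension $d=n+1$, with boundary $M$. Let $V=(V_1,\dots,V_r)$, $1\le r\le n$, be an $r$-frame along $M$, that is, $r$ pointwise independent sections of $TX|_M$. Call an extension $\overline V$ of $V$ to $X$ *finite* if its fields are independent except at finitely many points $p_1,\dots,p_k$. Each of these points has an index $\operatorname{ind}_{p_j}(\overline V)\in\pi_n(V_{d,r})$, where $V_{d,r}$ is the Stiefel manifold.

For $r=1$, Sha [S] proved that the sum of the indices is $\chi(X)+\alpha^*(\Upsilon)([M])$ if $n$ is odd and $\alpha^*(\Upsilon)([M])$ if $n$ is even. Here $\Upsilon$ is his secondary Chern-Euler class and $\alpha$ is the section of the sphere bundle of $TX|_M$ given by $V$. The aim of this paper is to extend this formula to every $r$, and to find how far such a formula can determine the sum.

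Our formula holds in a twisted $KO$-group $K=K_{d,r}$ of $\mathbb RP^{r-1}$. This group receives a homomorphism $\theta:\pi_n(V_{d,r})\to K$ and has a distinguished element $e$. If $r=1$, then $K=\mathbb Z$ and $\theta$ is the degree. If $4\mid d$, then $K=KO(\mathbb RP^{r-1})$ and $e=1+L$, with $L$ the Hopf line bundle.

A *Lagrangian* is a graded subspace $\Lambda\subset H^*(M,\mathbb R)$ that equals its annihilator under the intersection pairing. One example is the image $\Lambda_X$ of $H^*(X,\mathbb R)$. For odd $n$ there is also the canonical choice $\bigoplus_{q<n/2}H^q(M,\mathbb R)$. We shall construct a secondary index
$$\Upsilon_r(M,V,\Lambda)\in K$$
which depends only on the oriented manifold $M$, the homotopy class of $V$, and $\Lambda$. Let $\hat H$ be the image of $H^*(X,M,\mathbb R)$ in $H^*(X,\mathbb R)$, let $\sigma(X)$ be the signature, and put
$$\kappa(X,\Lambda)=\dim\hat H^{\rm even}+\dim(\Lambda\cap\Lambda_X)\pmod 2 .$$

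THEOREM 0.1. *For every $r$, every Lagrangian $\Lambda$ and every finite extension $\overline V$ of $V$,*
$$\theta\Big(\sum_{j=1}^k\operatorname{ind}_{p_j}(\overline V)\Big)=h(X,\Lambda)+\Upsilon_r(M,V,\Lambda),$$
*where*
$$h(X,\Lambda)=\begin{cases}\kappa(X,\Lambda)\,e& n\equiv0\pmod 4\\ \tfrac12\big(\chi(X)+\chi(\Lambda)\big)e& n\equiv1\pmod 4\\ 0& n\equiv2\pmod 4\\ \sigma(X)+\tfrac12\big(\chi(X)+\chi(\Lambda)-\sigma(X)\big)e& n\equiv3\pmod 4.\end{cases}$$
*If $r=1$, or if $r\le3$ and $2r\le n$, then $\theta$ is an isomorphism, so the formula gives the sum itself.*

The case $r=1$ is Sha's theorem, and the case $M=\emptyset$ gives the closed formulae of Atiyah and Dupont [AD]. When $\theta$ is an isomorphism, $X$ is connected and a finite extension exists, the right-hand side is the complete obstruction to extending $V$ to a frame on $X$.

The second result shows that the bound $r\le 3$ cannot be raised, whatever invariants of $X$ and $V$ are allowed in the formula.

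THEOREM 0.2. *Suppose $2r\le n$.*

(1) *The sum of the indices is the same for all finite extensions of $V$ if $r\le3$, or if $X$ is spin and $r\le7$.*

(2) *Both bounds are sharp. For each $r\ge4$ there are infinitely many $n$ for which some $(X,V)$ has two finite extensions with different sums. For $r\ge8$, $X$ can be taken spin. There are also closed examples, of the form $\mathbb CP^2\times T^{d-4}$ and $\mathbb HP^2\times T^{d-8}$ respectively.*

For spin manifolds with $4\le r\le7$ we prove independence, but we do not claim that Theorem 0.1 determines the sum.

*Note.* Sha's formula was shown by Nie [N] to be equivalent to that of Morse [Mo], and was carried over to orbifolds by Seaton [Se]. These results concern one vector field. Indices of frames on closed manifolds were studied by Thomas [T], Atiyah [A], and Atiyah and Dupont [AD]. The homomorphism $\theta$ is an analytic counterpart of the one in [AD], which is injective for $r\le3$; our proofs do not require identifying the two. For a manifold with boundary, [AD] expresses the image of the sum as the index of a relative symbol class built from $X$ and $V$ together, and Bökstedt, Dupont and Svane [BDS] refine this to a cobordism class. What Theorem 0.1 adds is the evaluation as a classical invariant of $X$ plus an invariant of the boundary. Zhang [Z] treated pairs of fields on closed manifolds analytically, and Zadeh [Za] considered pairs tangent to the boundary in dimension $4q+1$.

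Part (1) of Theorem 0.2 is in [AD] and [BDS], except for $r=7$ with $n$ even. It is known that the sum depends on the extension in general (cf. [BDS]), but we have not found the sharp bounds of part (2) in the literature.

The invariant $\Upsilon_r$ is a real, equivariant form of the higher spectral flow of Dai and Zhang [DZ], and it is constructed in Section 1. Section 2 proves the formula and evaluates $\Upsilon_r$ in special cases. Section 3 shows that $\theta$ is an isomorphism in the stated range, and Section 4 proves Theorem 0.2.

## Section 1

We begin with the group $K$ (cf. [DK]). Write $S=S^{r-1}$ and $P=\mathbb RP^{r-1}$. All Hilbert spaces are real and separable.

A *module* is a $\mathbb Z/2$-graded Hilbert space $H=H^0\oplus H^1$ with an orthogonal operator $\omega$, of the same parity as $d$, such that $\omega^2=(-1)^{d(d-1)/2}$. A family of operators $F_x$, $x\in S$, is *symmetric* if each $F_x$ is odd and self-adjoint and
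$$\omega F_x=(-1)^dF_{-x}\,\omega. \tag{1.1}$$
A *cycle* is a norm-continuous symmetric family of bounded Fredholm operators. Let $K$ be the set of cycles modulo three operations: homotopy, addition of invertible cycles, and conjugation by norm-continuous families of even orthogonal isomorphisms $U_x:H\to H'$ with $\omega'U_x=U_{-x}\omega$.

Direct sum makes $K$ an abelian group. To obtain the negative of a cycle, reverse the grading and replace $(\omega,F)$ by $((-1)^d\omega,-F)$. The sum of the two becomes invertible on adding any positive multiple of the operator that exchanges the two copies of $H$.

Suppose $H^0$ and $H^1$ are infinite-dimensional, and let $\mathcal F$ be the space of odd self-adjoint Fredholm operators on $H$. By the Atiyah-Jänich theorem, $\mathcal F\simeq\mathbb Z\times BO$. Give $\mathcal F$ the involution $F\mapsto(-1)^d\omega F\omega^{-1}$. Then
$$K=[S,\mathcal F]^{\mathbb Z/2}. \tag{1.2}$$
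To see this, view equivariant maps on $S$ as sections of bundles over $P$. By Kuiper's theorem, any two such modules are related by a family $U_x$, and each carries an invertible cycle; both are unique up to homotopy. Adding an invertible cycle is a homotopy equivalence of Fredholm spaces in each fibre, so it induces a bijection on homotopy classes of sections. This proves (1.2).

For $r=1$, the index of $F_1:H^0\to H^1$ identifies $K$ with $\mathbb Z$. For $4\mid d$, $\omega$ is an even involution, and the index bundle identifies $K$ with $KO(P)$. By [Ad], this group is generated by $1$ and $L$ with the single relation $a_r(1-L)=0$. Here $a_r=1,2,4,4,8,\dots$ is the dimension of an irreducible module over the Clifford algebra on $r-1$ generators.

A finite-dimensional module $H$, with $F=0$, has a class $[H]\in K$. Let $e=[\mathbb R\oplus\omega\mathbb R]$, the first summand being even. Put $\chi(H)=\dim H^0-\dim H^1$, and for $4\mid d$ let $\sigma(H)$ be the supertrace of $\omega$. Then
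$$[H]=\begin{cases}(\dim H^0)\,e,\ \text{ with } 2e=0& d\equiv1\pmod4\\ \frac12\chi(H)\,e& d\equiv2\pmod4\\ 0& d\equiv3\pmod4\\ \sigma(H)+\frac12(\chi(H)-\sigma(H))\,e& d\equiv0\pmod4.\end{cases}\tag{1.3}$$
For even $d$ this follows by decomposing $H^0$ and $H^1$ under $\omega$. For odd $d$, $H$ is a sum of copies of $\mathbb R\oplus\omega\mathbb R$, which is isomorphic to its own negative. If $d\equiv3$, the product of $\omega$ and the grading operator is an invertible cycle.

Now let $Z$ be an oriented Riemannian $d$-manifold. On real differential forms put
$$c(v)=v\wedge{}-\iota_v,\qquad \hat c(v)=v\wedge{}+\iota_v,\qquad D=\sum c(e_i)\nabla_{e_i},\qquad \omega=\pm\hat c(e_1)\cdots\hat c(e_d),$$
where $(e_i)$ is an oriented orthonormal frame. Thus $D$ is the de Rham operator. The sign in $\omega$ depends only on $d$; for $4\mid d$ we choose it so that $\omega=*$ in the middle degree. Every $c(v)$ anticommutes with every $\hat c(w)$, and $\omega\hat c(v)=(-1)^{d-1}\hat c(v)\omega$. So the $L^2$ forms are a module, and $D$ satisfies (1.1). For any $r$ vector fields $V$, put $V_x=\sum x_iV_i$. The family $\hat c(V_x)$ is then symmetric, and
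$$(D+t\hat c(V_x))^2=D^2+t\sum c(e_i)\hat c(\nabla_{e_i}V_x)+t^2|V_x|^2. \tag{1.4}$$

Let $N$ be a closed oriented Riemannian $n$-manifold. On $\mathbb R\times N$, with coordinate $u$ and $\nu=\partial_u$, we have $D=c(\nu)\partial_u+D_N$. A *datum* on $N$ is a continuous, symmetric, translation-invariant family $A_x$ on $\mathbb R\times N$ such that every $D+A_x$ is invertible. Each $A_x$ is required to be a bundle endomorphism plus a finite-rank operator acting along the slices $\{u\}\times N$.

Suppose that, outside a compact set, $Z$ is a finite union of half-cylinders, each carrying a datum. Let $f$ be a cutoff supported on these ends, depending only on $u$ there, and equal to $1$ far out. Then $D+fA_x$ is self-adjoint on the first Sobolev space. It is Fredholm, as one sees by patching an interior parametrix with the inverses on the ends. The transform $T\mapsto T(1+T^2)^{-1/2}$ is norm-continuous under bounded perturbations of $T$, so it gives a cycle. We denote its class by $I(Z,A)\in K$.

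LEMMA 1.1. (1) *The class $I(Z,A)$ is unchanged if the data are deformed through data, or if a compactly supported bounded symmetric family is added to the operator.*

(2) *Let a closed hypersurface $N$ with a product neighborhood cut $Z$ into $Z_-$ and $Z_+$. Complete both pieces by half-cylinders on $N$, carrying the same datum. Then $I(Z)=I(\hat Z_-)+I(\hat Z_+)$.*

*Proof.* A deformation of the data gives a homotopy of cycles. A compactly supported bounded operator is compact relative to $D$ by Rellich's theorem, so the linear homotopy consists of Fredholm operators. This proves (1).

For (2) we use the rotation argument of [B]. Arrange that all cutoffs vanish near $N$. Choose smooth functions $\phi,\psi$ on the neck with $\phi^2+\psi^2=1$, where $\phi=1$ on the left and $\psi=1$ on the right. The map
$$(s_-,s_+)\mapsto(\phi s_-+\psi s_+,\ -\psi s_-+\phi s_+)$$
is an isomorphism from the module of $\hat Z_-\sqcup\hat Z_+$ to that of $Z\sqcup(\mathbb R\times N)$. It intertwines the operators up to a compactly supported bundle endomorphism. The cylinder has the same datum at both ends, so its class is zero by (1). $\square$

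We use two kinds of data on $M$, where $\nu$ is identified with the outward normal.

The first is $A^V_x=t\hat c(V_x)$. By (1.4) it is a datum for all large $t$.

The second is a finite-rank perturbation in the manner of [MP]. Identify $H^*(M,\mathbb R)$ with the harmonic forms, so that $\Lambda^\perp=*\Lambda$. The kernel of $D_M$ consists of the forms $\alpha+\nu\wedge\beta$ with $\alpha,\beta$ harmonic. Let $\Pi$ be the projection onto it. Let $Q$ act on $\alpha$ and $\beta$ by $+1$ on $\Lambda$ and by $-1$ on $\Lambda^\perp$, and put
$$A^\Lambda=\hat c(\nu)Q\Pi .$$
Up to signs depending on the degree, $\omega$ exchanges $\alpha$ and $\nu\wedge*\alpha$. Hence $\omega$ anticommutes with $Q$, and $A^\Lambda$ satisfies (1.1). Since $(D+A^\Lambda)^2=-\partial_u^2+D_M^2+\Pi$, it is a datum.

We now define
$$\Upsilon_r(M,V,\Lambda)=I\big(\mathbb R\times M,\ A^\Lambda\text{ at }-\infty,\ A^V\text{ at }+\infty\big).$$

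Finally, fix a $d$-ball $\mathbb B$ with a metric that is a product near the boundary, and an oriented orthonormal trivialization of $T\mathbb B$. A smooth map $a:S^n\to V_{d,r}$ is then a frame along $\partial\mathbb B$. We put $\theta(a)=I(\hat{\mathbb B},A^a)$, where a hat denotes completion by half-cylinders. By Lemma 1.1 this depends only on the homotopy class of $a$.

## Section 2

In this section we prove the formula of Theorem 0.1. Give $X$ a metric that is a product near $M$. We use the following results of Hodge theory on $\hat X$ ([APS, I, §4], [Me, Ch. 6]).

- The $L^2$ solutions of $Ds=0$ are, degree by degree, isomorphic to $\hat H$. For $4\mid d$, the trace of $*$ on those of middle degree is $\sigma(X)$.
- Every bounded solution converges exponentially on the end to some $\alpha+\nu\wedge\beta\in\ker D_M$. The limits that occur are exactly those with $\alpha\in\Lambda_X$ and $\beta\in\Lambda_X^\perp$.

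PROPOSITION 2.1. *Let $\Gamma=\Lambda\cap\Lambda_X$. The kernel of $D+fA^\Lambda$ on $\hat X$ is an extension of $\Gamma\oplus\omega\Gamma$ by the space of $L^2$ harmonic forms. Moreover $I(\hat X,A^\Lambda)=h(X,\Lambda)$.*

*Proof.* On the end, expand a solution in eigenvectors of $D_M^2$. The perturbation affects only the component $\alpha+\nu\wedge\beta$ in $\ker D_M$, for which the equation reads
$$\partial_u\alpha=-fQ\alpha,\qquad\partial_u\beta=fQ\beta. \tag{2.1}$$
This component is square integrable exactly when $\alpha\in\Lambda$ and $\beta\in\Lambda^\perp$. Replace it by its value at the start of the end. This identifies the kernel, compatibly with parity and $\omega$, with the bounded solutions of $Ds=0$ whose limits lie in $\Lambda\oplus\nu\wedge\Lambda^\perp$. The space of such limits is
$$\Gamma\oplus\nu\wedge(\Lambda^\perp\cap\Lambda_X^\perp)=\Gamma\oplus\omega\Gamma .$$
This proves the first assertion.

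The operator does not depend on $x$, so its class is the class of its kernel, and we can apply (1.3). For even $n$, the even part of $\Gamma\oplus\omega\Gamma$ has dimension $\dim\Gamma$. This gives the first and third lines in the definition of $h$.

Let $n$ be odd. Then $\chi(M)=0$, the Hodge star of $M$ reverses parity, and $(\Lambda+\Lambda_X)^\perp=*\Gamma$. So $\chi(\Lambda+\Lambda_X)=\chi(\Gamma)$, and hence $\chi(\Lambda)+\chi(\Lambda_X)=2\chi(\Gamma)$. Also $\chi(X)=\chi(\hat H)+\chi(\Lambda_X)$. The kernel therefore has Euler characteristic
$$\chi(\hat H)+2\chi(\Gamma)=\chi(X)+\chi(\Lambda).$$
For $4\mid d$, only the $L^2$ forms of middle degree contribute to the supertrace of $\omega$, which is thus $\sigma(X)$. This gives the other two lines. $\square$

Cut $\hat X$ along $M$, using the datum $A^\Lambda$. Lemma 1.1 and Proposition 2.1 give
$$I(\hat X,A^V)=h(X,\Lambda)+\Upsilon_r(M,V,\Lambda). \tag{2.2}$$
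In particular, the left side does not depend on the metric in the interior of $X$.

Now let $\overline V$ be a finite extension. Choose the metric so that each $p_j$ lies in its own oriented isometric copy of $\mathbb B$. Deform $\overline V$ to be independent of the collar coordinate near $M$ and near the boundaries of these balls. Cut along those boundaries, using the data $A^{\overline V}$. On the completed complement of the balls, $\overline V$ is everywhere a frame. By (1.4), $D+t\hat c(\overline V_x)$ is invertible there for large $t$, so this piece contributes zero. Hence
$$I(\hat X,A^V)=\sum_j\theta(\operatorname{ind}_{p_j}(\overline V)). \tag{2.3}$$
Applying (2.3) to a ball with two singular points shows that $\theta$ is a homomorphism. Equations (2.2) and (2.3) now give the formula.

It remains to check the invariance of $\Upsilon_r$. Join two choices $(g_0,V^0)$ and $(g_1,V^1)$ of metric and frame by a path, and regard the path as a metric and a frame on $\mathbb R\times M$. With the data $A^{V^0}$ and $A^{V^1}$, this manifold has class zero by (1.4). Cut it twice, using $A^\Lambda$ for $g_0$ and for $g_1$.

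The middle piece is the completion of $[0,1]\times M$, with the Lagrangian $\Lambda^\perp\oplus\Lambda$; the first summand appears because the outward normal on the left is $-\nu$. For this piece $\hat H=0$ and $\Lambda_X$ is the diagonal, so its class is zero by Proposition 2.1. Thus $\Upsilon_r$ computed from $(g_1,V^1)$ is minus the class of the left piece. That class depends only on $(g_0,V^0,\Lambda)$, so $\Upsilon_r$ is constant along the path.

*Remark* 2.2. The extension need not be finite. Suppose its singular set lies in the interiors of disjoint compact submanifolds $X_j\subset\operatorname{int}X$ of codimension zero. The same proof gives
$$\sum_jI(\hat X_j,A^{\overline V})=h(X,\Lambda)+\Upsilon_r(M,V,\Lambda).$$

We next recover Sha's theorem. Let $r=1$. The datum $A^\nu$ deforms linearly to the one with $A_1=\hat c(\nu)\Pi$. To compute $\Upsilon_1(M,\nu,\Lambda)$, we may therefore solve (2.1) with $fQ$ replaced by a path from $Q$ to $1$. The $L^2$ solutions correspond to $\alpha\in\Lambda^\perp$, $\beta=0$. So
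$$\Upsilon_1(M,\nu,\Lambda)=\chi(\Lambda^\perp)=(-1)^n\chi(\Lambda).$$
For $X=\mathbb B$ and $\Lambda=H^0(S^n)$, (2.2) now gives $\theta(\nu)=1$. Hence $\theta$ is the degree.

By Lemma 1.1 and (2.3), $\Upsilon_1(M,V,\Lambda)-\Upsilon_1(M,\nu,\Lambda)$ is the sum of the indices of a generic field on $[0,1]\times M$ running from $\nu$ to $V$. Sha's class is represented by a closed form with fibre integral $1$. By Stokes' theorem this sum is $\alpha^*(\Upsilon)([M])-\nu^*(\Upsilon)([M])$. By [S, §2], $\nu^*(\Upsilon)([M])$ is $0$ for odd $n$ and $\frac12\chi(M)=\chi(\Lambda)$ for even $n$. Therefore
$$\Upsilon_1(M,V,\Lambda)=\begin{cases}\alpha^*(\Upsilon)([M])-\chi(\Lambda)&n\text{ odd}\\ \alpha^*(\Upsilon)([M])&n\text{ even.}\end{cases}$$
Since $h$ equals $\chi(X)+\chi(\Lambda)$ and $0$ in these two cases, Theorem 0.1 for $r=1$ is Sha's formula for oriented $X$. His nonorientable case follows from this one by a double covering, as in [S].

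When $4\mid d$, the class $\Upsilon_r$ can be computed for all $r$ from ordinary spectral flows on $M$. Take $V$ orthonormal. Following the averaging idea of [A], apply to $D_M$ the commuting projections
$$T\mapsto\tfrac12\big(T-\hat c(V_i)T\hat c(V_i)\big),\qquad i=1,\dots,r.$$
The result $D_M^V$ differs from $D_M$ by an operator of order zero. It commutes with $\omega$, and anticommutes with $c(\nu)$ and with every $\hat c(V_i)$. On even forms put
$$B=-c(\nu)D_M,\qquad B^V=-c(\nu)D^V_M,\qquad b^\Lambda=-c(\nu)A^\Lambda .$$
Fix a small $\epsilon>0$. Let ${\rm sf}_\pm$ be the spectral flow from $B+b^\Lambda$ to $B^V+\epsilon$ on the $\pm1$-eigenspace of $\omega$. Let $\ell$ be the dimension of the kernel of $B^V$ on the $+1$-eigenspace.

PROPOSITION 2.3. *If $4\mid d$, then $\Upsilon_r(M,V,\Lambda)=({\rm sf}_+-\ell)+{\rm sf}_-\,L$.*

*Proof.* On even forms, $D+A=c(\nu)(\partial_u+B-c(\nu)A)$. The datum $A^V$ corresponds to $B+tJ_x$, where $J_x=-c(\nu)\hat c(V_x)$. Cut the cylinder using the datum that corresponds to $B^V+\epsilon$.

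On the left piece the operator does not depend on $x$. Its index on each eigenspace of $\omega$ is the spectral flow [APS, III, §7]. So this piece contributes ${\rm sf}_++{\rm sf}_-L$.

The involution $J_x$ anticommutes with $B^V$ and with $\omega$. For large $t$ we can deform $B+tJ_x$ to $B^V+tJ_x$, and then to $B^V+\epsilon J_x$, through invertible operators. The right piece becomes
$$\partial_u+B^V+\epsilon\big(1-f(u)+f(u)J_x\big),$$
where $f$ rises from $0$ to $1$. This is invertible on the orthogonal complement of $\ker B^V$. On $\ker B^V$ it is injective, and its cokernel is the $-1$-eigenspace of $J_x$. The projection $\frac12(1+\omega)$ identifies these eigenspaces equivariantly with the fixed space $\ker B^V\cap\ker(\omega-1)$. So this piece contributes $-\ell$. $\square$

*Example.* Let $4\mid d$, and define $s:KO(P)\to\mathbb Z/2a_r$ by $s(1)=1$ and $s(L)=-1$. Theorem 0.1 gives
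$$\sum_js\,\theta(\operatorname{ind}_{p_j}(\overline V))\equiv\sigma(X)+{\rm sf}_+-{\rm sf}_--\ell\pmod{2a_r}.$$
Suppose $V$ is parallel for some metric on $M$, as happens for $V=(\nu,\partial_1,\dots,\partial_{r-1})$ on a product $M=M'\times T^{r-1}$. Then $B^V=B$, and $\ell=\frac12\dim H^*(M,\mathbb R)$. All crossings occur in $\ker B$. There $c(\nu)\hat c(\nu)$ commutes with $b^\Lambda$ and exchanges the eigenspaces of $\omega$, so ${\rm sf}_+={\rm sf}_-$. The right side is therefore
$$\sigma(X)-\tfrac12\dim H^*(M,\mathbb R).$$
In particular, this number is divisible by $2a_r$ whenever $V$ extends to a frame on $X$.

## Section 3

We now complete the proof of Theorem 0.1. The case $r=1$ was settled above. Assume $r\in\{2,3\}$ and $2r\le n$, so that $n\ge4$.

Let $\mathcal M$ be the space of smooth maps $S^n\to S^n$, with the involution $g\mapsto-g$. A lemma of Haefliger and Hirsch [HH, Lemma 1.1] says that the inclusion of $V_{d,r}$ into the space of odd maps $S\to S^n$ is an isomorphism on $\pi_i$ for $i<2(d-r)-1$. This range includes $i=n$, and both spaces are simply connected. So $a\mapsto(x\mapsto a_x)$ is a bijection
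$$\pi_n(V_{d,r})\cong[S,\mathcal M]^{\mathbb Z/2}.$$

For $g\in\mathcal M$, let $\Phi(g)\in\mathcal F$ be the bounded transform of $D+tf\hat c(g)$ on $\hat{\mathbb B}$. Here $t=t(g)=t(-g)$ is a sufficiently large continuous function. The map $\Phi$ is equivariant, and under (1.2) it induces $\theta$.

PROPOSITION 3.1. *The map $\Phi:\mathcal M\to\mathcal F$ is an isomorphism on $\pi_j$ for $j\le2$, at every base point.*

*Proof.* For $j=0$ this is the case $r=1$. For $j=1,2$ both groups are $\mathbb Z/2$: we have $\mathcal F\simeq\mathbb Z\times BO$, and $\pi_j(\mathcal M)=\pi_{n+j}(S^n)$ because $n\ge4$. It is enough to show that $\Phi_*\ne0$.

If we forget $\omega$, the proofs of Lemma 1.1, (2.2) and (2.3) apply to families over any finite complex $Y$, with indices in $KO(Y)$. Apply them to a ball with two smaller balls removed. They show that the index is additive under the usual sum $g*g'$ of families of based maps $S^n\to S^n$.

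Consider a family of rotations $R:Y\to SO(d)\subset\mathcal M$. A lift $\tilde R\in Spin(d)$ acts on forms through $\hat c$. It commutes with every $c(v)$ and conjugates $\hat c(v)$ to $\hat c(Rv)$. So it conjugates the operator for the identity map into the operator for $R$, up to a bounded endomorphism independent of $t$. For large $t$ this endomorphism can be deformed away. The operator for the identity has index $1$, and $\tilde R$ is determined up to sign. Hence the index of the family is the line bundle associated with the pullback to $Y$ of the covering $Spin(d)\to SO(d)$.

Let $R_1(y_1)$ and $R_2(y_2)$, $(y_1,y_2)\in T^2$, be the rotation loops in two orthogonal planes, both orthogonal to the base point of $S^n$. Their indices are the Möbius bundles $\lambda_1,\lambda_2$ of the two circles. Let $g_q$ be a fixed based map of degree $q$.

In the component of degree $q$, the loop $R_1*g_{q-1}$ has index $\lambda_1+q-1$. So $\Phi_*\ne0$ on $\pi_1$. The two maps
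$$(R_1R_2)*g_{q-1},\quad R_1*R_2*g_{q-2}\ :\ T^2\to\mathcal M$$
are homotopic on the $1$-skeleton. If $\Phi_*$ vanished on $\pi_2$, their images under $\Phi$ would be homotopic. But their indices are $\lambda_1\lambda_2+q-1$ and $\lambda_1+\lambda_2+q-2$, and these have different $w_2$. $\square$

Since $\pi_3(\mathcal F)=0$, the map $\Phi$ is $3$-connected. The sphere $S$ is a free $\mathbb Z/2$-complex of dimension at most $2$. By obstruction theory, $[S,\mathcal M]^{\mathbb Z/2}\to[S,\mathcal F]^{\mathbb Z/2}$ is a bijection. Thus $\theta$ is an isomorphism, and Theorem 0.1 is proved.

## Section 4

In this section we prove Theorem 0.2 by Koschorke's singularity method [K]. Put $m=2$ in the oriented case and $m=4$ in the spin case. The claim is that independence holds for $r<2m$ and fails for $r\ge2m$.

An extension of $V$ defines a section of $L\otimes TX$ over $X\times P$ which has no zeros over $M$. After a small perturbation its zero set is a closed $(r-1)$-manifold $Z$, and on $Z$
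$$TZ\oplus(L\otimes TX)\cong TX\oplus TP. \tag{4.1}$$
The stable normal bundle of $Z$ is thus $\varphi+\zeta$, where
$$\varphi=d(L-1)-TP,\qquad\zeta=(L-1)\otimes(TX-d).$$
Let $P^\varphi$ be the Thom spectrum of $\varphi$, with its bottom cell in dimension $0$. When $X$ is a ball and $2r\le n$, the bordism class of $Z$ defines an isomorphism
$$\pi_n(V_{d,r})\cong\pi_{r-1}(P^\varphi). \tag{4.2}$$
This is in [K]; it also follows from the lemma of [HH] and the Pontryagin-Thom construction.

*Proof of* (1). We may assume that $X$ is connected. Choose a ball containing the singular points of two given finite extensions. Choose a stable classifying map for $TX$ into $BG=BSO$ or $BSpin$ which is constant on this ball.

The class $\zeta$ is induced from a based map $BG\wedge P\to BO$. The space $BG\wedge P$ is $m$-connected, and $\pi_j(BO)=0$ for $m<j<2m$. So this map lifts to the $(2m-1)$-connected cover $BO\langle2m\rangle$. The resulting lift of $\zeta$ is constant over the ball.

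The zero set of a generic homotopy between the two sections, relative to $M$, is a bordism between their zero sets. Its stable normal bundle is again $\varphi+\zeta$. By (4.2), the difference of the two sums therefore lies in the kernel of
$$\pi_{r-1}(P^\varphi)\to MO\langle2m\rangle_{r-1}(P^\varphi).$$
The cofibre of the unit map $S^0\to MO\langle2m\rangle$ is $(2m-1)$-connected. So this kernel is zero for $r<2m$. $\square$

*Proof of* (2). Let $r\ge2m$. Choose any $d>2r$ such that $a_{r-m+1}$ divides $d-m+1$. Let $\xi$ be the Hopf bundle of real rank $m$ over $S^m$, so that $y=w_m(\xi)\ne0$. Let $X$ be the disc bundle of $\xi\oplus\mathbb R^{d-2m}$. It is oriented, and it is spin if $m=4$. Let $V^0$ be the frame on $X$ formed by $r$ coordinate fields of $\mathbb R^{d-2m}$, and put $V=V^0|_M$. The extension $V^0$ has sum zero.

Write $\mathbb R^d=\mathbb R^{m-1}\oplus\mathbb R^{d-m+1}$. By the choice of $d$, the second summand has anticommuting orthogonal complex structures $I_1,\dots,I_{r-m}$. Define
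$$\rho:S^{d-m}\to V_{d,r},\qquad\rho(z)=(e_1,\dots,e_{m-1},z,I_1z,\dots,I_{r-m}z).$$

Over a hemisphere $S^m_+$, identify $X$ with $S^m_+\times F$, where $F$ is a $(d-m)$-disc, and trivialize $TX$ so that $V^0$ is constant. Represent $\rho$ by a map $(F,\partial F)\to(V_{d,r},V^0)$, and use it as a frame on $S^m_+\times F$. This frame agrees with $V$ where both are defined. The rest of $X$ is a ball, so we obtain a finite extension of $V$ with one singular point. We claim that its index is not zero.

Suppose it is zero. Then there is a frame $V^1$ on all of $X$ which equals $V^0$ on $M$ and represents $\rho$ on one fibre $F$. Keep only the first $2m$ fields of $V^0$ and $V^1$, so that now $P=\mathbb RP^{2m-1}$. Let $t=w_1(L)$. Let $W\subset X\times[0,1]\times P$ be the zero set of a generic homotopy, relative to $M$, between the corresponding sections. It is a closed manifold of dimension $2m$.

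The number $yt^m[W]$ counts modulo $2$ the zeros on $F\times[0,1]\times\mathbb RP^{m-1}$. This count depends only on the homotopy class of the first $m$ fields on the boundary of the ball $F\times[0,1]$, which is the class of $z\mapsto(e_1,\dots,e_{m-1},z)$. Extend this map over the unit ball by the same formula. The section $\sum_{i<m}x_ie_i+x_mz$ then has exactly one zero, and it is transverse. Hence
$$yt^m[W]=1.$$

On the other hand, $w(TX)=1+y$ and $w(L\otimes TX)=(1+t)^d+y(1+t)^{d-m}$. Also $y^2=0$ and $t^{2m}=0$, and $(1+t)^{-m}=1+t^m$ because $m$ is a power of $2$. The analogue of (4.1) for $W$ gives
$$w(W)=(1+t)^{2m-d}(1+y)\big(1+y(1+t)^{-m}\big)=(1+t)^{2m-d}(1+yt^m).$$
The total Wu class of $W$ is $Sq^{-1}w(W)$. Its component of degree $2m$ is $yt^m$ plus a multiple of $t^{2m}=0$. The top Wu class of a closed manifold of positive dimension vanishes, so $yt^m[W]=0$. This contradiction proves the claim.

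Finally, $X$ embeds as a tubular neighborhood of a projective line in $\mathbb CP^2\times T^{d-4}$ if $m=2$, and in $\mathbb HP^2\times T^{d-8}$ if $m=4$. The frame $V^0$ extends by coordinate fields of the torus. Each of these closed manifolds therefore carries an $r$-frame with no singular point, and another with a single singular point of nonzero index. $\square$
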